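\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ave}{\operatorname{Ave}}

\begin{document}

\title[Gurari\u{\i} spaces and Banach lattices]{Gurari\u{\i} spaces are not complemented in Banach lattices or $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno proved that no space of universal disposition for separable spaces is isomorphic to a complemented subspace of a $C(K)$-space. We show that the $C(K)$-space can be replaced by an arbitrary Banach lattice or an arbitrary $C^*$-algebra, and that almost universal disposition for finite dimensional spaces suffices. The proof uses a new isomorphic invariant. It also gives an isometric predual of $\ell_1$ that is complemented in no Banach lattice and in no $C^*$-algebra, with estimates of the exact order for lattices.

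The obstruction disappears for Lipschitz maps: every separable real Lindenstrauss space and, under {\sf CH}, the Kubi\'s space and $\ell_\infty/c_0$ are absolute Lipschitz retracts.
\end{abstract}

\maketitle

\section{Universal disposition and complementation}

The spaces studied here go back to Gurari\u{\i} \cite{gurarii}.

\begin{defin}
A Banach space $U$ is a \emph{Gurari\u{\i} space}, or a space of almost universal disposition for finite dimensional spaces, if for all finite dimensional spaces $Y\subset Z$ and all $b>1$, each isometric embedding $Y\to U$ extends to an operator $h:Z\to U$ with $b^{-1}\|z\|\le\|hz\|\le b\|z\|$. It is of \emph{universal disposition for separable spaces} if the same holds for all separable $Y\subset Z$ with $b=1$.
\end{defin}

Up to isometry there is exactly one separable Gurari\u{\i} space $\mathcal G$ \cite{gurarii,lusky}. Every Banach space embeds isometrically into a space of universal disposition for separable spaces \cite[Proposition 3.1]{accgm}. Under {\sf CH} there is exactly one such space of density $\aleph_1$, the Kubi\'s space $\mathcal K$ \cite{kubis,accgm}.

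Benyamini and Lindenstrauss \cite{bl} found an isometric predual of $\ell_1$ that is not isomorphic to a complemented subspace of any $C(K)$-space; see also \cite{ab}. By Wojtaszczyk's theorem \cite{woj} their space is complemented in $\mathcal G$, so $\mathcal G$ has the same property. Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno deduced that a space of universal disposition for separable spaces is not isomorphic to a complemented subspace of a $C(K)$-space, or of an $\mathcal M$-space \cite[Theorem 6.1 and the comment after it]{accgm}. Garbuli\'nska and Kubi\'s extended the result on $C(K)$-spaces to all Gurari\u{\i} spaces \cite[Section 3]{gk}.

A Banach lattice which is an $\mathcal L_\infty$-space is isomorphic to an $\mathcal M$-space \cite[Corollary 2.2]{hmst}. Hence $\mathcal G$ and $\mathcal K$ are not \emph{isomorphic} to Banach lattices. This argument does not reach complemented subspaces: the ambient lattice need not be an $\mathcal L_\infty$-space, and a complemented subspace of a lattice need not be isomorphic to a lattice \cite{hmst}. The usual criteria do not help either, since Gurari\u{\i} spaces have local unconditional structure and contain every separable space. De Hevia and Tradacete point out this difficulty when they ask whether the space of \cite{bl} could be complemented in a Banach lattice \cite[discussion of Question 1]{ht}. We know of no earlier example of a Lindenstrauss space that is complemented in no Banach lattice.

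Our main result, Theorem~\ref{main}, gives the following.
\begin{quote}
\emph{No Gurari\u{\i} space is isomorphic to a complemented subspace of a Banach lattice or of a $C^*$-algebra.}
\end{quote}
The proof does not use the theorem of \cite{bl}. In Section~\ref{sec:trunc} we isolate a property that lattices and $C^*$-algebras share with their complemented subspaces. In Section~\ref{sec:basic} we measure its failure in certain preduals of $\ell_1$, and in Section~\ref{sec:gur} we transfer that failure to Gurari\u{\i} spaces. Section~\ref{sec:lip} shows that projections cannot be replaced by Lipschitz retractions, even in the original theorem of \cite{accgm}.

\section{Background}

Scalars are real, and $C^*$-algebras are regarded as real Banach spaces. Complex Gurari\u{\i} spaces are treated in Remark~\ref{complex}. A Lindenstrauss space is one whose dual is isometric to an $L_1$-space, and an $\mathcal M$-space is a closed sublattice of a $C(K)$-space. A space $X$ is $1$-injective if every operator $Y\to X$ extends with the same norm to every $Z\supset Y$. It is $1$-separably injective if this holds for separable $Z$. We say that $X$ \emph{$\lambda$-factors through} $E$ if there are operators $T:X\to E$ and $P:E\to X$ with $PT=I_X$ and $\|T\|\|P\|\le\lambda$. This happens for some $\lambda$ exactly when $X$ is isomorphic to a complemented subspace of $E$.

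For vectors $x_1,\dots,x_l$ in a Banach space put
$$
\rho(x_1,\dots,x_l)=\Big(\Ave_\theta\Big\|\sum_i\theta_ix_i\Big\|^2\Big)^{1/2},
\qquad
w(x_1,\dots,x_l)=\max_\theta\Big\|\sum_i\theta_ix_i\Big\|,
$$
where $\theta$ runs over $\{-1,1\}^l$. We use Krivine's calculus \cite[Theorem 1.d.1]{lt}: continuous positively homogeneous functions on $\R^l$ can be evaluated at $l$-tuples in a Banach lattice, and inequalities between such functions are preserved.

\subsection{A push-out lemma}
We need the following form of the standard push-out construction; compare \cite[Section 2.1]{accgm}.

\begin{lema}\label{po}
Let $E\subset E'$ and $V$ be finite dimensional spaces and let $c\ge1$. Suppose that $J:E\to V$ and $Q:V\to E$ have norm at most $c$ and $QJ=I_E$. Then there are a finite dimensional space $Z$ containing $V$ isometrically and extensions $J':E'\to Z$ of $J$ and $Q':Z\to E'$ of $Q$, both of norm at most $c$, with $Q'J'=I_{E'}$.
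\end{lema}

\begin{proof}
Give $V\oplus E'$ the norm $\|v\|+c\|e\|$, and let $Z$ be its quotient by $\{(Je,-e):e\in E\}$. The map $v\mapsto[(v,0)]$ is isometric, because $\|v+Je\|+c\|e\|\ge\|v\|$ for $e\in E$. Put $J'e=[(0,e)]$ and $Q'[(v,e)]=Qv+e$. The second map is well defined since $QJ=I_E$, and the stated properties follow from the formulas.
\end{proof}

\section{Spaces with truncations}\label{sec:trunc}

Suppose that the signed sums of a sequence are bounded on average. We want to move each term slightly so that all signed sums become bounded, and we must move each term before seeing the later ones.

\begin{defin}
An \emph{$(\e,C)$-truncation} on a Banach space $E$ is a map $\tau$ from the nonempty finite sequences in $E$ to $E$ with the following property. Whenever $\rho(x_1,\dots,x_l)\le1$, the vectors $y_i=\tau(x_1,\dots,x_i)$ satisfy
$$
\|x_i-y_i\|\le\e\quad(1\le i\le l)\qquad\text{and}\qquad w(y_1,\dots,y_l)\le C.
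$$
The space $E$ has the \emph{truncation property} if for every $\e>0$ it has an $(\e,C)$-truncation for some finite $C$.
\end{defin}

No continuity is required of $\tau$.

\begin{lema}\label{transfer}
If $X$ $\lambda$-factors through a space with an $(\e,C)$-truncation, then $X$ has a $(\lambda\e,\lambda C)$-truncation. The truncation property passes to isomorphic copies, complemented subspaces and finite direct sums.
\end{lema}

\begin{proof}
Normalize so that $\|T\|\le1$ and $\|P\|\le\lambda$, and use $P\tau(Tx_1,\dots,Tx_i)$. In a finite direct sum with the maximum norm, truncate each coordinate.
\end{proof}

Cutting a function at a multiple of a square function is a classical device in Banach lattices. The point of (a) below is that the square function of the terms already seen is enough.

\begin{prop}\label{have}
Let $\e>0$.
\begin{itemize}
\item[(a)] Every Banach lattice has an $(\e,1/\e)$-truncation.
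\item[(b)] Every $C^*$-algebra has an $(\e,1/(4\e))$-truncation.
\item[(c)] If $E$ has finite cotype and $K$ is compact, then $C(K,E)$ has the truncation property.
\end{itemize}
\end{prop}

\begin{proof}
(a) Put $t=\e/\sqrt2$, $s_0=0$, $s_i=(\sum_{j\le i}|x_j|^2)^{1/2}$ and
$$
y_i=(x_i-ts_i)^+-(x_i+ts_i)^-.
$$
This depends only on $x_1,\dots,x_i$. If the $x_j$ are real numbers, then $|y_i|=(|x_i|-ts_i)^+$, and so
$$
4ts_i|y_i|\le x_i^2=s_i^2-s_{i-1}^2\le2s_i(s_i-s_{i-1}).
$$
Thus the inequalities
$$
|x_i-y_i|\le ts_l,\qquad |y_i|\le\frac{s_i-s_{i-1}}{2t},\qquad
s_l\le\sqrt2\,\Ave_\theta\Big|\sum_i\theta_ix_i\Big|
$$
hold for real numbers; the last is Khintchine's inequality with Szarek's constant \cite{szarek}. By Krivine's calculus they hold in every Banach lattice. If $\rho(x_1,\dots,x_l)\le1$, then $\|s_l\|\le\sqrt2$. Hence $\|x_i-y_i\|\le\e$ and
$$
w(y_1,\dots,y_l)\le\Big\|\sum_i|y_i|\Big\|\le\frac{\|s_l\|}{2t}\le\frac1\e.
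$$

(b) Represent the algebra faithfully on a Hilbert space and write $|x|=(x^*x)^{1/2}$. Let $\varphi(t)=(t-\e)^+/t^2$ for $t>0$ and $\varphi(0)=0$. This function is continuous and $0\le\varphi\le1/(4\e)$. Put $y_i=x_i\,\varphi(|x_i|)\,|x_i|$. Then
$$
\|x_i-y_i\|\le\sup_{t\ge0}|t-t^2\varphi(t)|=\e.
$$
For unit vectors $\xi,\zeta$ we have
$$
|\langle y_i\xi,\zeta\rangle|=\big|\langle\varphi(|x_i|)|x_i|\xi,\,x_i^*\zeta\rangle\big|\le\frac1{4\e}\|x_i\xi\|\,\|x_i^*\zeta\|.
$$
If $\rho(x_1,\dots,x_l)\le1$, then $\sum_i\|x_i\xi\|^2=\Ave_\theta\|\sum_i\theta_ix_i\xi\|^2\le1$, and likewise $\sum_i\|x_i^*\zeta\|^2\le1$. The Cauchy--Schwarz inequality gives $w(y_1,\dots,y_l)\le1/(4\e)$.

(c) Choose $2\le q<\infty$ and $c$ such that $(\sum_i\|e_i\|^q)^{1/q}\le c\,\rho(e_1,\dots,e_l)$ in $E$. With $\varphi$ as above, put $y_i(u)=\|x_i(u)\|\,\varphi(\|x_i(u)\|)\,x_i(u)$ for $u\in K$. Then $y_i$ is continuous, $\|x_i-y_i\|\le\e$, and
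$$
\|y_i(u)\|=(\|x_i(u)\|-\e)^+\le\e^{1-q}\|x_i(u)\|^q.
$$
Summing over $i$ shows that this is an $(\e,c^q\e^{1-q})$-truncation.
\end{proof}

\section{The basic preduals of $\ell_1$}\label{sec:basic}

We construct preduals of $\ell_1$ in which the unit vectors of the dual accumulate at averages of other unit vectors. The idea of iterating such an arrangement finitely many times comes from \cite{bl}. The description by a triangular operator is in the spirit of \cite{ll,bd}.

Fix $n\ge1$. Let $\Gamma_1=\N$, and let $\Gamma_{k+1}$ consist of the pairs $(F,j)$, where $F$ is a nonempty finite subset of $\Gamma_k$ and $j\in\N$. Let $\Gamma$ be the disjoint union of the \emph{levels} $\Gamma_1,\dots,\Gamma_n$; it is countable. Write $F(\gamma)=F$ if $\gamma=(F,j)$, and $F(\gamma)=\varnothing$ if $\gamma\in\Gamma_1$. Define $A:\ell_\infty(\Gamma)\to\ell_\infty(\Gamma)$ by
$$
Ax(\gamma)=0\quad(\gamma\in\Gamma_1),\qquad
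Ax(\gamma)=\frac1{|F(\gamma)|}\sum_{\beta\in F(\gamma)}x(\beta)\quad(\gamma\notin\Gamma_1).
$$
Since $A^n=0$, the operator $I-A$ has inverse $I+A+\dots+A^{n-1}$. Our space is
$$
X_n=\{x\in\ell_\infty(\Gamma):x-Ax\in c_0(\Gamma)\},
$$
with the supremum norm. The vectors $d_\gamma=(I-A)^{-1}1_{\{\gamma\}}$ span a dense subspace of $X_n$, and $d_\gamma(\gamma)=1$.

\begin{lema}\label{basic}
Let $W\subset\Gamma$ be finite and nonempty.
\begin{itemize}
\item[(a)] Restriction to $W$ is an isometry of $\operatorname{span}\{d_\gamma:\gamma\in W\}$ onto $\ell_\infty(W)$.
\item[(b)] $X_n$ is isomorphic to $c_0$, and $X_n^*$ is isometric to $\ell_1$.
\item[(c)] If $x\in X_n$, $k<n$ and $F\subset\Gamma_k$ is finite and nonempty, then
$$\lim_{j\to\infty} x(F,j)=\frac1{|F|}\sum_{\beta\in F}x(\beta).$$
\item[(d)] If $F(\gamma)\subset W$ for all $\gamma\in W$, then
$$
\rho\big((d_\gamma)_{\gamma\in W}\big)\le1+n\Big(\sum_{\gamma\in W\setminus\Gamma_1}\frac1{|F(\gamma)|}\Big)^{1/2}.
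$$
\end{itemize}
\end{lema}

\begin{proof}
(a) If $x$ is in the span, then $x=Ax$ outside $W$. Induction on the level gives $|x(\gamma)|\le\max_W|x|$ for all $\gamma$. So restriction is isometric, and the dimensions agree.

(b) The map $I-A$ is an isomorphism of $X_n$ onto $c_0(\Gamma)$. Since $A$ is the adjoint of an operator on $\ell_1(\Gamma)$, it follows that the natural map $\ell_1(\Gamma)\to X_n^*$ is onto. By (a) this map preserves the norm of finitely supported vectors, hence of all vectors.

(c) This follows from $x-Ax\in c_0(\Gamma)$.

(d) Extend $\theta\in\{-1,1\}^W$ by zero to $\Gamma$, so that $\sum_\gamma\theta_\gamma d_\gamma=\sum_{j<n}A^j\theta$. The assumption on $W$ gives $\max_W|Av|\le\max_W|v|$ for every $v$. By (a),
$$
\Big\|\sum_\gamma\theta_\gamma d_\gamma\Big\|\le1+n\max_W|A\theta|\le1+n\Big(\sum_{\gamma\in W\setminus\Gamma_1}|A\theta(\gamma)|^2\Big)^{1/2}.
$$
For $\gamma\in W\setminus\Gamma_1$ we have $\Ave_\theta|A\theta(\gamma)|^2=1/|F(\gamma)|$. Take $L_2$-norms in $\theta$.
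\end{proof}

The next proposition is the main estimate. It only involves truncations of sequences of the vectors $d_\gamma$, which will matter in Section~\ref{sec:gur}.

\begin{prop}\label{key}
Let $a>1$ and $\e,C>0$. Let $\sigma$ assign a vector of $X_n$ to each nonempty finite sequence of distinct elements of $\Gamma$. Suppose that, whenever $\rho(d_{\gamma_1},\dots,d_{\gamma_l})\le a$, the vectors $y_i=\sigma(\gamma_1,\dots,\gamma_i)$ satisfy $\|y_i-d_{\gamma_i}\|\le\e$ for all $i$ and $w(y_1,\dots,y_l)\le C$. Then
$$C\ge n(1-\e).$$
\end{prop}

\begin{proof}
Fix $\eta>0$. Put $N_n=1$ and, for $k=n,n-1,\dots,2$, choose integers $m_k$ and then $N_{k-1}$ such that
\begin{equation}\label{sizes}
\frac{N_k}{m_k}\le\frac{(a-1)^2}{n^3},\qquad N_{k-1}\ge m_kN_k,\qquad\frac{C(m_kN_k)^2}{N_{k-1}}\le\eta.
\end{equation}
We shall choose successively sets $W_k\subset\Gamma_k$ with $|W_k|=N_k$. For $k\ge2$ the sets $F(\gamma)$, $\gamma\in W_k$, will be pairwise disjoint subsets of $W_{k-1}$ of size $m_k$.

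Once $W_1,\dots,W_k$ are chosen, we list the elements of $W_1$, then those of $W_2$, and so on, always keeping the order already fixed. Let $y_\gamma$ be the value of $\sigma$ at the part of the list that ends with $\gamma$. It does not change when the list is prolonged. By Lemma~\ref{basic}(d) and \eqref{sizes}, the listed vectors $d_\gamma$ have $\rho\le1+n(\sum_{i=2}^kN_i/m_i)^{1/2}\le a$. The hypothesis therefore gives
\begin{equation}\label{resp}
y_\gamma(\gamma)\ge1-\e\ \text{ for each listed }\gamma,\qquad
\sum_{\gamma\in W_1\cup\dots\cup W_k}|y_\gamma(\delta)|\le C\ \text{ for each }\delta\in\Gamma.
\end{equation}
Define recursively $z_\gamma=y_\gamma+\sum_{\beta\in F(\gamma)}z_\beta$. The vectors $z_\gamma$, $\gamma\in W_k$, are sums of the $y_\beta$ over pairwise disjoint sets of indices. Hence
\begin{equation}\label{rows}
\sum_{\gamma\in W_k}|z_\gamma(\delta)|\le C\qquad(\delta\in\Gamma).
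\end{equation}
We show that the sets can be chosen so that
\begin{equation}\label{growth}
z_\gamma(\gamma)\ge k(1-\e-2\eta)\qquad(\gamma\in W_k).
\end{equation}

For $k=1$ any set of size $N_1$ works, by \eqref{resp}. Suppose that $W_1,\dots,W_{k-1}$ have been chosen. Let $S$ be a uniformly distributed random subset of $W_{k-1}$ of size $s=m_kN_k$. Two given distinct points both belong to $S$ with probability at most $(s/N_{k-1})^2$. By \eqref{rows} at level $k-1$, the expectation of
\begin{equation}\label{off}
\sum_{\beta,\beta'\in S,\ \beta\ne\beta'}|z_\beta(\beta')|
\end{equation}
is at most $(s/N_{k-1})^2N_{k-1}C\le\eta$. Fix $S$ for which \eqref{off} is at most $\eta$. (This step is a finite form of Rosenthal's lemma \cite{rosenthal}.)

Split $S$ into $N_k$ sets of size $m_k$. For each of these sets $F$, put $v_F=\sum_{\beta\in F}z_\beta\in X_n$. The inductive hypothesis and the choice of $S$ give
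$$
\frac1{|F|}\sum_{\beta'\in F}v_F(\beta')\ge(k-1)(1-\e-2\eta)-\eta.
$$
By Lemma~\ref{basic}(c) there is $j_F$ such that
$$v_F(F,j_F)\ge(k-1)(1-\e-2\eta)-2\eta.$$
Let $W_k$ consist of the $N_k$ points $(F,j_F)$. For $\gamma=(F,j_F)$ we have $z_\gamma=y_\gamma+v_F$, so \eqref{growth} follows from \eqref{resp}.

For the single point of $W_n$, \eqref{rows} and \eqref{growth} give $C\ge n(1-\e-2\eta)$. Let $\eta\to0$.
\end{proof}

\begin{teor}\label{quant}
\begin{itemize}
\item[(a)] If $X_n$ $\lambda$-factors through a Banach lattice, then $\lambda\ge\sqrt n/2$. If it $\lambda$-factors through a $C^*$-algebra, then $\lambda\ge\sqrt n$.
\item[(b)] $X_n$ does $\sqrt n$-factor through a Banach lattice.
\item[(c)] The space $(\bigoplus_nX_n)_{c_0}$ is an isometric predual of $\ell_1$ that is not isomorphic to a complemented subspace of any Banach lattice or $C^*$-algebra.
\end{itemize}
\end{teor}

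\begin{proof}
(a) Let $\tau$ be an $(\e,C)$-truncation on $X_n$ and let $a>1$. Proposition~\ref{key}, applied to $\sigma(\gamma_1,\dots,\gamma_i)=a\tau(d_{\gamma_1}/a,\dots,d_{\gamma_i}/a)$, gives $aC\ge n(1-a\e)$. Hence $C\ge n(1-\e)$. Now use Proposition~\ref{have} with error $1/(2\lambda)$, and Lemma~\ref{transfer}. In the lattice case $X_n$ has a $(1/2,2\lambda^2)$-truncation, and in the $C^*$-algebra case it has a $(1/2,\lambda^2/2)$-truncation. Both bounds follow.

(b) A \emph{path} is a sequence $\omega=(\gamma_1,\dots,\gamma_k)$, $1\le k\le n$, with $\gamma_i\in\Gamma_i$ for all $i$ and $\gamma_i\in F(\gamma_{i+1})$ for $i<k$. On the finite set $\Omega_\gamma$ of paths ending at $\gamma$ consider the probability $p(\omega)=\prod_{i=2}^k|F(\gamma_i)|^{-1}$, with expectation $\E_\gamma$. It describes a walk that starts at $\gamma_k=\gamma$ and moves from $\gamma_{i+1}$ to a uniformly chosen $\gamma_i\in F(\gamma_{i+1})$.

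Let $\chi_\omega$ be the indicator function of the set of paths having $\omega$ as an initial segment. Two such sets are nested or disjoint. So the linear span of the $\chi_\omega$ is an algebra of finitely valued functions, and hence a vector lattice. Let $L$ be its completion under the lattice norm
$$\|f\|=\sup_{\gamma\in\Gamma}(\E_\gamma f^2)^{1/2}.$$
The formula $Pf(\gamma)=\E_\gamma f$ defines a contraction $P:L\to\ell_\infty(\Gamma)$. Suppose that $\omega$ ends at $\gamma\in\Gamma_k$, and put $u=P\chi_\omega$. On the first $k$ levels $u=p(\omega)1_{\{\gamma\}}$. On the higher levels $u=Au$, by conditioning on the first move of the walk. Thus $P\chi_\omega=p(\omega)d_\gamma$, and $P$ maps $L$ into $X_n$.

Define $T$ on the span of the $d_\gamma$ by $Td_\gamma=\sum_{\omega\in\Omega_\gamma}\chi_\omega$. Then $PTd_\gamma=d_\gamma$. For $x$ in this span,
$$
Tx(\gamma_1,\dots,\gamma_k)=\sum_{i=1}^k(x-Ax)(\gamma_i)=x(\gamma_k)+\sum_{i=1}^{k-1}\big(x(\gamma_i)-Ax(\gamma_{i+1})\big).
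$$
Given $\gamma_{i+1},\dots,\gamma_k$, the $i$-th term of the last sum has mean zero and second moment at most $\|x\|^2$. So the $k$ terms on the right are orthogonal, and $\E_\gamma(Tx)^2\le k\|x\|^2$ for $\gamma\in\Gamma_k$. Therefore $T$ extends to $X_n$, with $\|T\|\le\sqrt n$ and $PT=I$.

(c) This follows from (a) and Lemma~\ref{basic}(b), since each $X_n$ is $1$-complemented in the sum.
\end{proof}

The space in (c) is not the original space of \cite{bl}, about which we make no claim. Nor do we decide whether every $\mathcal L_\infty$-space complemented in a Banach lattice is complemented in an $\mathcal M$-space; see \cite{ht}.

\section{Gurari\u{\i} spaces and Banach lattices}\label{sec:gur}

We now copy $X_n$ into a Gurari\u{\i} space, and project onto the copy from a subspace that contains all the values of a given truncation that we need. The construction is modelled on the complemented embeddings into $\mathcal G$ of \cite{woj} and \cite[Section 5]{accgm}.

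\begin{teor}\label{main}
A Gurari\u{\i} space $U$, of any density, has no $(\e,C)$-truncation with $\e<1$. Consequently, $U$ is not isomorphic to a complemented subspace of a Banach lattice, of a $C^*$-algebra, of a space $C(K,E)$ with $E$ of finite cotype, or of a finite direct sum of such spaces.
\end{teor}

\begin{proof}
Suppose that $\tau$ is an $(\e,C)$-truncation on $U$ with $0<\e<1$. Choose $a>1$ with $a^3\e<1$, and then $n$ with
\begin{equation}\label{choice}
n(1-a^3\e)>a^3C.
\end{equation}
Enumerate the index set $\Gamma$ of $X_n$. Let $D_k$ be the set of its first $k$ elements, and put $E_k=\operatorname{span}\{d_\gamma:\gamma\in D_k\}$. By Lemma~\ref{basic}(a), $E_k$ is isometric to $\ell_\infty^k$ and so is $1$-injective. Fix numbers $1=b_0<b_1<\dots<a$.

We construct increasing finite dimensional subspaces $V_k\subset U$ and operators $J_k:E_k\to V_k$ and $Q_k:V_k\to E_k$, each extending its predecessor, such that:
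\begin{itemize}
\item[(i)] $\|J_k\|\le b_k$, $\|Q_k\|\le b_k$ and $Q_kJ_k=I_{E_k}$;
\item[(ii)] $V_{k+1}$ contains $\tau(a^{-2}J_kd_{\gamma_1},\dots,a^{-2}J_kd_{\gamma_l})$ whenever $\gamma_1,\dots,\gamma_l$ are distinct elements of $D_k$.
\end{itemize}
Start with $E_0=V_0=\{0\}$. Given stage $k$, let $V$ be the span of $V_k$ and the finitely many vectors in (ii). Extend $Q_k$ to an operator $V\to E_k$ of norm at most $b_k$. Lemma~\ref{po} gives $Z\supset V$ and extensions $J':E_{k+1}\to Z$ and $Q':Z\to E_{k+1}$, of norm at most $b_k$, with $Q'J'=I$. Since $U$ is a Gurari\u{\i} space, the inclusion $V\to U$ extends to an embedding $h:Z\to U$ with $\|h\|,\|h^{-1}\|\le b_{k+1}/b_k$. Put
$$V_{k+1}=h(Z),\qquad J_{k+1}=hJ',\qquad Q_{k+1}=Q'h^{-1}.$$

We obtain operators $J:\bigcup_kE_k\to\bigcup_kV_k$ and $Q:\bigcup_kV_k\to X_n$, of norm at most $a$, with $QJd_\gamma=d_\gamma$ for all $\gamma$. By (ii) we may define
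$$
\sigma(\gamma_1,\dots,\gamma_i)=a^2Q\,\tau(a^{-2}Jd_{\gamma_1},\dots,a^{-2}Jd_{\gamma_i}).
$$
If $\rho(d_{\gamma_1},\dots,d_{\gamma_l})\le a$, then $\rho(a^{-2}Jd_{\gamma_1},\dots,a^{-2}Jd_{\gamma_l})\le1$. The vectors $y_i=\sigma(\gamma_1,\dots,\gamma_i)$ therefore satisfy $\|y_i-d_{\gamma_i}\|\le a^3\e$ and $w(y_1,\dots,y_l)\le a^3C$. Proposition~\ref{key} now contradicts \eqref{choice}.

The second assertion follows from Lemma~\ref{transfer} and Proposition~\ref{have}.
\end{proof}

The range $\e<1$ cannot be enlarged, since $\tau=0$ is a $(1,0)$-truncation on every space. The next statement strengthens Theorem 6.1 and Corollary 6.2 of \cite{accgm}.

\begin{cor}
None of the following is isomorphic to a complemented subspace of a Banach lattice or of a $C^*$-algebra:
\begin{itemize}
\item the space $\mathcal G$;
\item a space of universal disposition for separable spaces;
\item an ultrapower of $\mathcal G$ over a countably incomplete ultrafilter.
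\end{itemize}
In particular, there are $1$-separably injective spaces with this property.
\end{cor}

\begin{proof}
Spaces of universal disposition for separable spaces are Gurari\u{\i} spaces. They include the stated ultrapowers \cite[Proposition 5.7]{accgm}, and they are $1$-separably injective \cite[Lemma 4.2]{accgm}.
\end{proof}

\begin{rem}\label{complex}
Theorem~\ref{main} also holds for complex Gurari\u{\i} spaces. Lemmas \ref{po} and \ref{basic}(a) are valid over $\mathbb C$, so we can construct $J$ and $Q$ using the complex spans of the $d_\gamma$. In the definition of $\sigma$ we then replace $Q$ by its coordinatewise real part, which takes values in $X_n$. The estimates are unchanged. Complex Banach lattices are covered because, as real spaces, they are isomorphic to real Banach lattices. On the other hand, $C^*$-algebras cannot be replaced by their closed subalgebras: by Milne's theorem \cite{milne}, every complex Banach space is complemented in a uniform algebra.
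\end{rem}

\section{Remarks on Lipschitz retractions}\label{sec:lip}

A Banach space is a \emph{$\lambda$-absolute Lipschitz retract} if it is the range of a $\lambda$-Lipschitz retraction on every metric space that contains it isometrically. Lindenstrauss \cite{lind} proved that $C(K)$ is an absolute Lipschitz retract when $K$ is metrizable. Kalton \cite{kalton07} obtained the constant $2$, and Candido \cite{candido} extended this to monotonically normal $K$. In contrast, there is a nonseparable $\mathcal M$-space that is not a Lipschitz retract of its bidual \cite{kalton11}.

The proof below passes through a space of Kat\v etov functions \cite{katetov}. This route was suggested by Kovalev's theorem that the compact convex subsets of a separable Banach space form an absolute Lipschitz retract \cite[Theorem 7.1]{kovalev}. The extension of nonexpansive maps by intersecting balls is due to Aronszajn and Panitchpakdi \cite{ap}.

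\begin{teor}\label{alr}
A Banach space $X$ is a $14$-absolute Lipschitz retract in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is the closure of the union of an increasing well-ordered family of $1$-injective subspaces.
\item[(b)] {\sf CH} holds, and $X$ is $1$-separably injective of density at most $\aleph_1$.
\end{itemize}
\end{teor}

\begin{proof}
Let $(H_\alpha)_{\alpha<\kappa}$ be an increasing family of subspaces whose union $H$ is dense in $X$. In case (a) we take them $1$-injective. In case (b) we take them separable, with $\kappa=\omega_1$. Let $\Phi_\alpha$ be the set of functions $g:H\to[0,\infty)$ such that, for all $x,y\in H$,
\begin{equation}\label{kat}
|g(x)-g(y)|\le\|x-y\|\le g(x)+g(y),\qquad g(x)=\inf_{s\in H_\alpha}\big(g(s)+\|s-x\|\big).
\end{equation}
These sets increase with $\alpha$; let $\Phi$ be their union. For $x\in H_\alpha$ the function $\hat x=\|x-\cdot\,\|$ belongs to $\Phi_\alpha$, and $\|g-\hat x\|_\infty=g(x)$ for all $g\in\Phi$. In particular, the uniform distance is finite on $\Phi$.

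\smallskip
\emph{Step 1. There is a nonexpansive map $r:\Phi\to X$ such that}
\begin{equation}\label{dom}
\|r(g)-x\|\le g(x)\qquad(g\in\Phi,\ x\in H).
\end{equation}
By \eqref{kat}, for $g\in\Phi_\alpha$ it suffices to check \eqref{dom} for $x$ in a dense subset of $H_\alpha$.

In case (a) we define $r$ on $\Phi_\alpha$ by induction, with $r(\Phi_\alpha)\subset H_\alpha$. Suppose that $r$ is defined on $\bigcup_{\beta<\alpha}\Phi_\beta$. Put $r(\hat x)=x$ for $x\in H_\alpha$. By \eqref{dom}, this is consistent and the enlarged map is nonexpansive. The space $H_\alpha$ is $1$-complemented in some $\ell_\infty(I)$, so nonexpansive maps into it extend to any larger metric space. Extend $r$ to $\Phi_\alpha$ in this way. For $g\in\Phi_\alpha$ and $x\in H_\alpha$ we get $\|r(g)-x\|\le\|g-\hat x\|_\infty=g(x)$, as required.

In case (b), note first that countably many closed balls of $X$ have a common point if the distance between any two centres is at most the sum of the corresponding radii. Indeed, embed the closed span $Y$ of the centres isometrically in $\ell_\infty$. The corresponding balls of $\ell_\infty$ have a common point $z$. The inclusion $Y\to X$ extends to a contraction on $Y+\R z$, and the image of $z$ is the desired point.

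Each $g\in\Phi_\alpha$ is determined by its values on a countable dense subset of $H_\alpha$. By {\sf CH} we can therefore write $\Phi=\{g_\xi:\xi<\omega_1\}$. Suppose that $r(g_\zeta)$ is defined for $\zeta<\xi$. Take $\alpha$ with $g_\xi\in\Phi_\alpha$ and a countable dense set $D\subset H_\alpha$. Consider the balls
$$
B\big(r(g_\zeta),\|g_\xi-g_\zeta\|_\infty\big)\quad(\zeta<\xi),\qquad B\big(s,g_\xi(s)\big)\quad(s\in D).
$$
Two balls of the first kind satisfy the condition on centres because $r$ is nonexpansive so far. Two of the second kind satisfy it by \eqref{kat}. For one of each kind,
$$\|r(g_\zeta)-s\|\le g_\zeta(s)\le\|g_\xi-g_\zeta\|_\infty+g_\xi(s).$$
Let $r(g_\xi)$ be a common point of these balls. This completes Step 1.

\smallskip
\emph{Step 2. Mapping a superspace into $\Phi$.} Let $(M,d)$ be a metric space containing $X$. For $m\in M$ put $\delta(m)=\dist(m,X)$, $p_0(m)=0$ and
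$$
p_\alpha(m)=\Big(9\delta(m)-4\dist\Big(m,\bigcup_{\beta<\alpha}H_\beta\Big)\Big)^+\qquad(0<\alpha<\kappa).
$$
Each $p_\alpha$ is $13$-Lipschitz and vanishes on $X$. For $x\in H$ define
\begin{equation}\label{gm}
f_m(x)=\inf\big\{d(m,s)+p_\alpha(m)+\|s-x\|:\alpha<\kappa,\ s\in H_\alpha\big\}.
\end{equation}
This function is $1$-Lipschitz in $x$ and $f_m(x)\ge d(m,x)$, so it satisfies the two inequalities in \eqref{kat}. It is $14$-Lipschitz in $m$, and $f_x(x)=0$ for $x\in H$. Thus
\begin{equation}\label{lip}
\|f_m-f_{m'}\|_\infty\le14\,d(m,m'),\qquad f_m(x)\le14\,d(m,x).
\end{equation}

We claim that $f_m\in\Phi$ if $m\notin X$. Here $\delta=\delta(m)>0$, since $X$ is complete. Let $\beta$ be the least ordinal for which some $s_0\in H_\beta$ satisfies $d(m,s_0)<9\delta/4$. By minimality, $p_\beta(m)=0$. Choose $\alpha_0\ge\beta$ with $\dist(m,H_{\alpha_0})\le9\delta/8$. For $\alpha>\alpha_0$ we have $p_\alpha(m)\ge9\delta/2\ge2d(m,s_0)$. Hence, for $s\in H_\alpha$ and $x\in H$,
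\begin{align*}
d(m,s)+p_\alpha(m)+\|s-x\|&\ge d(m,x)+2d(m,s_0)\\
&\ge d(m,s_0)+p_\beta(m)+\|s_0-x\|.
\end{align*}
So the infimum in \eqref{gm} can be restricted to $\alpha\le\alpha_0$. Each remaining term is at least $f_m(s)+\|s-x\|$ with $s\in H_{\alpha_0}$, and this in turn is at least $f_m(x)$. Therefore $f_m\in\Phi_{\alpha_0}$.

\smallskip
Finally, put $R(m)=r(f_m)$ for $m\notin X$ and $R(x)=x$ for $x\in X$. By \eqref{lip}, $R$ is $14$-Lipschitz on $M\setminus X$. For $m\notin X$, \eqref{dom} and \eqref{lip} give $\|R(m)-x\|\le14\,d(m,x)$ for $x\in H$, and by density for $x\in X$. So $R$ is the required retraction.
\end{proof}

\begin{cor}\label{coralr}
The following are $14$-absolute Lipschitz retracts:
\begin{itemize}
\item[(a)] every separable Lindenstrauss space, in particular $\mathcal G$;
\item[(b)] in {\sf ZFC}, some space of universal disposition for separable spaces;
\item[(c)] under {\sf CH}, the Kubi\'s space $\mathcal K$ and $\ell_\infty/c_0$.
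\end{itemize}
\end{cor}

\begin{proof}
(a) A separable Lindenstrauss space is the closure of the union of an increasing sequence of subspaces isometric to spaces $\ell_\infty^k$ \cite{mp,ll}. Apply Theorem~\ref{alr}(a).

(b) Define an increasing family $(H_\alpha)_{\alpha<\omega_1}$, starting with $H_0=\R$. At stage $\alpha>0$, embed the completion of $\bigcup_{\beta<\alpha}H_\beta$ isometrically into a space $S_\alpha$ of universal disposition for separable spaces \cite[Proposition 3.1]{accgm}. Then embed $S_\alpha$ isometrically into a space $H_\alpha=\ell_\infty(I_\alpha)$. The union $U$ of the $H_\alpha$ is complete, and each of its separable subspaces lies in some $S_\alpha$. So $U$ is of universal disposition for separable spaces, and Theorem~\ref{alr}(a) applies.

(c) Both spaces have density $\aleph_1$ under {\sf CH}, and both are $1$-separably injective; see \cite[Lemma 4.2]{accgm} and \cite[Chapter 2]{book}. Apply Theorem~\ref{alr}(b).
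\end{proof}

Thus $\mathcal G$ and, under {\sf CH}, $\mathcal K$ are Lipschitz retracts of every Banach lattice that contains them, although they are linearly complemented in none.

\begin{prob}
Is every space of universal disposition for separable spaces an absolute Lipschitz retract?
\end{prob}

\end{document}
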